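# A short proof of the point count on the Cayley ruled cubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Bretèche, Browning and Salberger proved an asymptotic formula, with error $O(B^{3/2}\log B)$, for the number of rational points of height at most $B$ on the Cayley ruled cubic. We give a proof that uses only a linear Diophantine equation, Pythagoras' theorem, the integral test and one Möbius inversion. It removes the logarithm and gives an explicit constant. A separate supplement shows that the resulting error term $O(B^{3/2})$ is best possible.

## 1. Introduction

The Cayley ruled cubic is the surface in $\mathbb P^3$ given by

$$t_0t_1t_2-t_0^2t_3=t_1^3. \tag{1}$$

Let $V$ be the complement of its double line $t_0=t_1=0$. The height of a rational point is the Euclidean norm $\|t\|$ of a primitive integer vector $t$ representing it. Let $N(B)$ be the number of points of $V(\mathbb Q)$ of height at most $B$. Put

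$$f(p,q)=p^6+2p^4q^2+p^2q^4+q^6,$$

$$P=\{(p,q)\in\mathbb Z^2:\ p\ge 1,\ \gcd(p,q)=1\},\qquad S=\sum_{(p,q)\in P}\frac1{\sqrt{f(p,q)}}.$$

**Theorem 1.** *For every real $B>0$,*

$$\left|N(B)-\frac{\pi S}{2\zeta(2)}\,B^2\right|\le 24\,\zeta(3/2)\,B^{3/2}.$$

### Previous results

The best previous result is the main theorem of de la Bretèche, Browning and Salberger [1, Theorem 1.1]. It is this asymptotic formula with error $O(B^{3/2}\log B)$. As they note, the bound $N(B)=O(B^2)$ follows from an earlier computation of Serre [6, §2.12].

They give two proofs. The simpler one [1, §3] counts primitive lattice points in an ellipse for each line of the ruling. The other [1, §4] applies adelic Poisson summation to the height zeta function, following Chambert-Loir and Tschinkel. I know of no earlier proof simpler than the first.

Mayanskiy [3] carried the first proof over, with the same steps, to other non-normal cubic hypersurfaces. Gubela and Lyczak [2] treated the surface $t_0^2t_2=t_1^2t_3$ over number fields. Upper bounds for ruled varieties, obtained by summing over lines, appear in McKinnon [4].

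### The normalisation of the constant

Since $f(-p,-q)=f(p,q)$ and $f(1,0)=f(0,1)=1$, we have

$$S=\frac12\sum_{\substack{(\lambda,\mu)\in\mathbb Z^2_{\rm prim}\\ \mu\ne0}}\frac1{\sqrt{f(\lambda,\mu)}}.$$

In [1, Theorem 1.1] this sum is printed without the factor $\frac12$. It must be read with $(\lambda,\mu)$ and $(-\lambda,-\mu)$ identified. This agrees with the proof in [1, §3], where the sum runs over points $(\lambda:\mu)$ of $\mathbb P^1(\mathbb Q)$.

If both signs are counted, the printed constant is twice too large. For example, the line $t_1=t_3=0$ has $\sim\pi B^2/(2\zeta(2))$ points of height at most $B$, and each of the two terms $(0,\pm1)$ would contribute this amount.

### What is new

The proof below makes two changes to the argument of [1, §3].

1. **We fix the integers $t_0,t_1$ rather than their ratio.** Equation (1) becomes one linear equation in two unknowns, so we only have to count equally spaced points on a segment. This removes the parametrisation of the lines by rank-two lattices, with its case distinction, and the appeal to a uniform lattice point estimate for ellipses. The sextic $f$ comes from Pythagoras' theorem, with no discriminant calculation.

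2. **We ignore primitivity until the last step.** This removes the analysis of three greatest common divisors in [1, Lemma 3.1]. It also removes the Möbius sums that are truncated and then completed on each line. Those sums are the source of the logarithm.

The individual tools are classical. Our segments are rows of the lattices in [1], and the divisibility $p\mid g$ below also occurs in [1, Lemma 3.1]. Mayanskiy [3] sums such rows by Euler's formula, inside the Möbius sum for each line. Passing from all integer vectors to primitive ones at the end is the standard procedure for projective space [5].

Section 2 is the complete proof of Theorem 1. Section 3, which is not needed for it, finds a second main term of order $B^{3/2}$. The error term without the logarithm and the second main term both appear to be new.

## 2. Proof of Theorem 1

In (1), $t_0=0$ forces $t_1=0$. So $N(B)$ is the number of primitive integer solutions of (1) with $t_0>0$ and $\|t\|\le B$. Let $M(B)$ be the number of all integer solutions with $t_0>0$ and $\|t\|\le B$.

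For $(p,q)\in P$ write

$$h=\max(p,|q|),\qquad r=\sqrt{p^2+q^2},\qquad d=\sqrt{f(p,q)}\,/\,r.$$

Then $r\ge h$. Also $d\ge h^2$, because $f(p,q)=r^2(p^4+q^4)+p^4q^2$. At most $4h$ pairs in $P$ have a given value of $h$. In particular $S$ converges.

**Step 1: fix $t_0$ and $t_1$.** Write $(t_0,t_1)=(gp,gq)$ with $g=\gcd(t_0,t_1)$ and $(p,q)\in P$. Dividing (1) by $g^2p$ gives

$$qt_2-pt_3=gq^3/p.$$

As $p$ and $q$ are coprime, this has integer solutions exactly when $g=ap$ for an integer $a\ge1$. The solutions $(t_2,t_3)$ then form an arithmetic progression with difference $(p,q)$. So the corresponding vectors $t$ are spaced a distance $r$ apart along the line

$$t_0=ap^2,\qquad t_1=apq,\qquad qt_2-pt_3=aq^3$$

in $\mathbb R^4$. By Pythagoras' theorem, the distance of this line from the origin is

$$\sqrt{(apr)^2+(aq^3/r)^2}=\frac ar\sqrt{p^2r^4+q^6}=ad.$$

If $ad>B$, the line misses the ball $\|t\|\le B$. Otherwise it meets the ball in a chord of length $2\sqrt{B^2-a^2d^2}$. The number of solutions on this chord differs by at most $1$ from

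$$\ell(a)=\frac2r\sqrt{B^2-a^2d^2}.$$

**Step 2: add up the chords.** Let $M_{p,q}$ be the contribution of $(p,q)$ to $M(B)$. By Step 1,

$$\Big|M_{p,q}-\sum_{1\le a\le B/d}\ell(a)\Big|\le\lfloor B/d\rfloor. \tag{2}$$

On $[0,B/d]$ the function $\ell$ decreases from $2B/r$ to $0$. So the sum in (2) is within $2B/r$ of $\int_0^{B/d}\ell(x)\,dx=\pi B^2/(2rd)$. Hence

$$\left|M_{p,q}-\frac{\pi B^2}{2\sqrt{f(p,q)}}\right|\le\frac Bd+\frac{2B}r\le\frac{3B}h.$$

If $h^2>B$, then $d>B$, so $M_{p,q}=0$ and the left side is at most $3B^2/h^3$. Summing over $P$, we obtain for every $B>0$

$$\Big|M(B)-\frac\pi2SB^2\Big|\le12\sum_{h\ge1}\min\Big(B,\frac{B^2}{h^2}\Big)\le12\int_0^\infty\min\Big(B,\frac{B^2}{x^2}\Big)dx=24B^{3/2}. \tag{3}$$

**Step 3: pass to primitive solutions.** Every solution with $t_0>0$ is uniquely a positive integer multiple of a primitive one. Thus $M(B)=\sum_{k\ge1}N(B/k)$, and both functions vanish for $B<1$. Möbius inversion gives

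$$N(B)=\sum_{k\ge1}\mu(k)\,M(B/k). \tag{4}$$

Apply (3) to every term. Since $\sum\mu(k)k^{-2}=1/\zeta(2)$ and $\sum k^{-3/2}=\zeta(3/2)$, Theorem 1 follows. ∎

## 3. Supplement: the error term is best possible

The only loss of order $B^{3/2}$ in Step 2 comes from replacing the sum over $a$ by an integral. This loss can be evaluated.

**Theorem 2.** *As $B\to\infty$,*

$$N(B)=\frac{\pi S}{2\zeta(2)}B^2-(\kappa+o(1))B^{3/2},$$

*where*

$$\kappa=\frac{-2\zeta(1/2)}{\zeta(2)\,\zeta(3/2)}\int_0^1\sqrt{1-v^4}\,dv\int_{-\pi/2}^{\pi/2}\frac{d\theta}{f(\cos\theta,\sin\theta)^{1/4}}>0.$$

We use two classical facts.

* **(A)** For a fixed rectangle $Q\subset\mathbb R^2$, the number of coprime integer pairs in $XQ$ is $(\operatorname{area}(Q)/\zeta(2)+o(1))X^2$ as $X\to\infty$.
* **(B)** The function $2\sqrt X-\sum_{1\le a\le X}a^{-1/2}$ is bounded for $X>0$, and tends to $-\zeta(1/2)=1.460\ldots$ as $X\to\infty$.

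*Proof.* For $s>0$ put

$$\Delta(s)=\frac\pi{4s}-\sum_{1\le a\le1/s}\sqrt{1-a^2s^2}.$$

This function is continuous, and $0\le\Delta(s)\le\min(1,1/s)$ by the integral test. By definition,

$$\sum_{1\le a\le B/d}\ell(a)=\frac{\pi B^2}{2\sqrt{f(p,q)}}-\frac{2B}r\,\Delta(d/B). \tag{5}$$

For $B\ge2$, the errors in (2) add up to at most $\sum_{h\le\sqrt B}4h\cdot B/h^2=O(B\log B)$.

Regard $r$ and $d$ as functions of $z=(p,q)\in\mathbb R^2\setminus\{0\}$. They are homogeneous of degrees $1$ and $2$. Put $G(z)=2\Delta(d(z))/r(z)$. Summing (2) and (5) over $P$ gives

$$R(B):=\frac{\frac\pi2SB^2-M(B)}{B^{3/2}}=\frac1B\sum_{z\in P}G\big(z/\sqrt B\big)+o(1).$$

The right side is a Riemann sum over coprime pairs. The function $G$ is continuous, and $0\le G(z)\ll\min(|z|^{-1},|z|^{-3})$. So, for fixed $0<\eta<1$, the terms with $|z|/\sqrt B\notin[\eta,1/\eta]$ contribute $O(\eta)$, uniformly in $B\ge1$. The same bound holds for the integral of $G$ outside the annulus $\eta\le|z|\le1/\eta$. On this annulus $G$ is uniformly continuous, so (A) applies. Letting $B\to\infty$ and then $\eta\to0$, we find

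$$R(B)\longrightarrow K:=\frac1{\zeta(2)}\iint_{p>0}G(p,q)\,dp\,dq.$$

In polar coordinates $(\rho,\theta)$, the substitution $u=\rho f(\cos\theta,\sin\theta)^{1/4}$ gives

$$K=\frac2{\zeta(2)}\int_0^\infty\Delta(u^2)\,du\int_{-\pi/2}^{\pi/2}\frac{d\theta}{f(\cos\theta,\sin\theta)^{1/4}}.$$

To evaluate the first integral, substitute $v=u\sqrt a$ in the $a$-th term of $\Delta(u^2)$, and use $\int_0^12v\sqrt{1-v^4}\,dv=\pi/4$. For $\varepsilon>0$ this gives

$$\int_\varepsilon^\infty\Delta(u^2)\,du=\int_0^1\sqrt{1-v^4}\,\Big(\frac{2v}\varepsilon-\sum_{1\le a\le v^2/\varepsilon^2}a^{-1/2}\Big)dv.$$

By (B) and dominated convergence, the right side tends to $-\zeta(1/2)\int_0^1\sqrt{1-v^4}\,dv$ as $\varepsilon\to0$. Hence $K=\zeta(3/2)\,\kappa$.

Finally, $|R(B)|\le24$ for all $B>0$, by (3). So (4) and dominated convergence give

$$\frac1{B^{3/2}}\Big(\frac{\pi S}{2\zeta(2)}B^2-N(B)\Big)=\sum_{k\ge1}\frac{\mu(k)}{k^{3/2}}\,R(B/k)\longrightarrow\frac K{\zeta(3/2)}=\kappa.$$

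This proves Theorem 2. ∎
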